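\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,tikz,geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\alph*),itemsep=3pt}

\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ch}{\operatorname{char}}

\title{The depth of homogeneous domains with straightening law}
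\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, over every field, which pairs of dimension and depth occur for homogeneous algebras with straightening law that are integral domains, and which occur for normal ones. Such a domain can fail to be Cohen--Macaulay from dimension four on. A normal one can fail from dimension four on in positive characteristic, but only from dimension five on in characteristic zero. We also show that the suspension of every finite simplicial complex occurs, up to homotopy, as a link in the order complex of an integral poset.
\end{abstract}

\maketitle

\section{Introduction}

The standard monomials of Hodge \cite{Hodge} form a basis of the coordinate ring of a Grassmannian, and every other monomial can be rewritten in this basis by quadratic relations. Around 1980, De Concini, Eisenbud and Procesi turned these two properties into the axioms of an \textit{algebra with straightening law} (ASL) on a finite poset (\cite{Eisenbud}, \cite{DEP}). An ASL is called \textit{homogeneous} if the elements of the poset are represented by linear forms. Following Hibi \cite{Hibi}, a poset is \textit{integral} if it carries a homogeneous ASL which is a domain.

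The classical homogeneous ASL domains are all Cohen--Macaulay. They include the coordinate rings of Grassmannians and their Schubert varieties, determinantal rings, and the toric rings of distributive lattices (\cite{BV}, \cite{Hibi}). Hibi and Watanabe \cite{HW} found that an ASL domain need not be normal, but their examples have dimension three and are still Cohen--Macaulay. The depth of an ASL was compared with that of its poset by Terai \cite{Terai}, and Conca and Varbaro \cite{CV} proved that the two always agree. What remained unclear is how strongly the absence of zero divisors restricts the poset.

Very recently, Hibi and Qureshi \cite{HQ} constructed an ASL domain which is not Cohen--Macaulay. They deform a Stanley--Reisner ring, viewed as an ASL on its poset of faces, so the generators lie in different degrees. This leads to the following problem.

\vskip 8pt
\noindent\textbf{Question}. Is a homogeneous ASL domain Cohen--Macaulay, at least if it is normal? If not, how small can its depth be?
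\vskip 8pt

Our main result answers this completely.

\vskip 8pt
\noindent\textbf{Theorem} (Theorem~\ref{thm:main}). Let $\K$ be a field and let $1 \leq e \leq d$. A homogeneous ASL domain over $\K$ of dimension $d$ and depth $e$ exists if and only if $e \geq \min\{3,d\}$. A normal one exists if and only if
\[
e \geq \min\{3,d\} \ \text{ in positive characteristic}, \qquad e \geq \min\{4,d\} \ \text{ in characteristic zero}.
\]
\vskip 2pt

The bound $e \geq \min\{3,d\}$ is a quick consequence of the connectedness theorem of Kalkbrener and Sturmfels \cite{KS}. We recall it in Section~\ref{sec:asl}, together with the other known results that we use. The work lies in three constructions and in the additional bound in characteristic zero.

In Section~\ref{sec:fold} we glue a Segre product to itself along a subvariety, which may be prescribed by any simplicial complex. The smallest instance has eight generators and the $h$-vector $(1,4,2,-1)$, so its failure to be Cohen--Macaulay can be checked by counting. In general one obtains the following.

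\vskip 8pt
\noindent\textbf{Theorem} (Theorem~\ref{thm:universal}). For every finite simplicial complex $\Sigma$ there is a poset $P$, integral over every field, and an atom $\alpha \in P$ such that the order complex of $P_{>\alpha}$ is homotopy equivalent to the suspension of $\Sigma$.
\vskip 8pt

These rings are not normal. Normal examples of depth four, over every field and in every dimension at least four, are built in Section~\ref{sec:normal} from a pencil of curves of genus one. In Section~\ref{sec:quotient} we use modular invariants to reach depth three. This also yields posets which are integral over every algebraically closed field, and Cohen--Macaulay in all characteristics but one.

Section~\ref{sec:betti} explains why depth three is impossible in characteristic zero. The reason is a topological restriction on the poset, which we derive from the Lefschetz hyperplane theorem and the Hodge index theorem.

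\vskip 8pt
\noindent\textbf{Theorem} (Theorem~\ref{thm:betti}). Let $R$ be a normal homogeneous ASL domain of dimension at least four over a field of characteristic zero. Then the order complex of its poset, with the least element removed, has first Betti number zero.
\vskip 8pt

The pieces are assembled in Section~\ref{sec:main}. Hibi's conjecture \cite{Hibi} that every integral \textit{lattice} is Cohen--Macaulay is a narrower statement, and it is not settled here (see Remark~\ref{rem:lattice}).

\section{Algebras with straightening law}\label{sec:asl}

\subsection{Definitions and properties}

We fix a field $\K$. All posets are finite. The order complex $\Delta(P)$ of a poset $P$ has the chains of $P$ as its faces, and $\K[P]$ denotes its Stanley--Reisner ring.

\begin{definition}
Let $R = \bigoplus_{k \geq 0} R_k$ be a graded commutative algebra with $R_0 = \K$, together with elements $x_p \in R_1$ for $p \in P$. A monomial $x_{p_1} \cdots x_{p_k}$ is \textbf{standard} if $p_1 \leq \dots \leq p_k$. We call $R$ a \textbf{homogeneous ASL} on $P$ if the following conditions hold:
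\begin{enumerate}[label=(A\arabic*)]
\item The standard monomials form a basis of $R$.
\item If $p$ and $q$ are incomparable, then $x_p x_q$ is a linear combination of standard monomials $x_r x_s$ with $r \leq s$, $r \leq p$ and $r \leq q$.
\end{enumerate}
\end{definition}

We need the following standard facts (see \cite{DEP} and \cite[Section 5]{BV}). A homogeneous ASL is reduced, and its dimension is the largest number of elements of a chain. If $J \subseteq P$ is a lower set, the ideal $(x_p \mid p \in J)$ is spanned by the standard monomials whose first index lies in $J$, and the quotient is an ASL on $P \setminus J$. The relations in (A2) form a Gr\"obner basis for a degree reverse lexicographic order, and the initial ideal is the ideal of $\K[P]$.

By (A2), the product of the generators of two distinct minimal elements is zero. Hence the poset of a domain has a least element. We denote it by $o$ and write $\Delta' = \Delta(P \setminus \{o\})$. The elements covering $o$ are the \textit{atoms}.

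\subsection{Local cohomology}

The main theorem of \cite{CV} states that a squarefree Gr\"obner degeneration preserves the Hilbert series of all local cohomology modules. Together with Hochster's formula for $\K[P]$ (see \cite[Section 5.3]{BH}) it gives, for every homogeneous ASL $R$ on $P$ with irrelevant ideal $\m$,
\begin{equation}\label{eq:hochster}
\sum_{j \geq 0} \dim H^i_\m(R)_{-j}\, \tau^j = \sum_{F \in \Delta(P)} \dim \widetilde H^{\,i-|F|-1}(\lk F; \K) \Big(\frac{\tau}{1-\tau}\Big)^{|F|},
\end{equation}
and $H^i_\m(R)$ vanishes in positive degrees. If $P$ has a least element, then only the chains containing it contribute, because all other links are cones.

\begin{lemma}\label{lem:depth}
Let $R$ be a homogeneous ASL domain on $P$ of dimension $d$.
\begin{enumerate}
\item We have $\depth R \geq \min\{3,d\}$.
\item If $R$ is normal and $d \geq 4$, then $\depth R \geq 4$ if and only if $H^1(\Delta';\K) = 0$.
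\end{enumerate}
\end{lemma}

\begin{proof}
The initial complex of a prime ideal is pure and connected in codimension one \cite{KS}. Thus $\Delta(P)$ and $\Delta'$ have these properties. Let $i < d$, and suppose that a chain $F \ni o$ contributes to \eqref{eq:hochster} through $\widetilde H^k(\lk F;\K)$, where $i = |F|+k+1$. If $k = -1$, then $F$ is a maximal chain and $i = |F| = d$, which is excluded. So $k \geq 0$.

(a) For $i \leq 2$ the only remaining possibility is $F = \{o\}$, $k = 0$ and $i = 2$. In that case $d \geq 3$, so $\Delta'$ is connected and the contribution is zero.

(b) For $i = 3$ either $F = \{o\}$ and $k = 1$, or $|F| = 2$ and $k = 0$. The first case contributes exactly when $H^1(\Delta';\K) \neq 0$, so it suffices to exclude the second. A contribution with $|F| = 2$ would give $\dim H^3_\m(R)_{-j} \geq j-1$ for all $j \geq 1$. The graded dual of $H^3_\m(R)$ would then be supported at a prime $\mathfrak q$ with $\dim R/\mathfrak q \geq 2$. By local duality,
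\[
\depth R_{\mathfrak q} \leq 3 - \dim R/\mathfrak q < \dim R_{\mathfrak q}.
\]
In particular $\depth R_{\mathfrak q} \leq 1$, and this contradicts Serre's condition $(S_2)$.
\end{proof}

\section{Folding a Segre product}\label{sec:fold}

Let $n \geq 1$ and $[n] = \{1,\dots,n\}$. We choose the following data:
\begin{itemize}
\item a family $\mathcal D$ of subsets of $[n]$, closed under union and intersection, which contains a chain of $n+1$ sets;
\item a lower set $\Sigma \subseteq \mathcal D$ with $\varnothing \in \Sigma$ and $[n] \notin \Sigma$.
\end{itemize}
Let $\mathbf 1_F \in \Z^n$ be the indicator vector of $F \subseteq [n]$, and let $M_k$ be the set of all sums of $k$ vectors $\mathbf 1_F$ with $F \in \mathcal D$. Since $\mathbf 1_F + \mathbf 1_{F'} = \mathbf 1_{F \cap F'} + \mathbf 1_{F \cup F'}$, every $a \in M_k$ can be written as
\begin{equation}\label{eq:multichain}
a = \mathbf 1_{F_1} + \dots + \mathbf 1_{F_k}, \qquad F_1 \subseteq \dots \subseteq F_k \ \text{ in } \mathcal D.
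\end{equation}
This expression is unique, as $F_i = \{j \mid a_j > k-i\}$. In particular, $\supp a \in \mathcal D$.

Let $z, y_1, \dots, y_n, T$ be variables and set $w = z + z^{-1}$. We write $U_k$ for the span of $z^{-k}, \dots, z^k$, and $U_k^+ \subseteq U_k$ for the span of $1, w, \dots, w^k$. The latter is the subspace fixed by $z \mapsto z^{-1}$. We define
\[
R_\Sigma = \bigoplus_{k \geq 0} \bigoplus_{a \in M_k} U_{k,a}\, y^a T^k,
\qquad
U_{k,a} = \begin{cases} U_k^+, & \text{if } \supp a \in \Sigma, \\ U_k, & \text{otherwise.} \end{cases}
\]
If $\supp(a+b) \in \Sigma$, then $\supp a$ and $\supp b$ lie in $\Sigma$. Hence $R_\Sigma$ is a subalgebra of $\K[z^{\pm 1}, y_1, \dots, y_n, T]$, graded by the power of $T$. In particular it is a domain. Geometrically, we take the product of a conic with the toric variety of $\mathcal D$, and we fold the conic onto a line over the subvariety given by $\Sigma$.

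Order the four symbols $0, \ast, +, -$ by $0 < \ast < +$ and $\ast < -$. We equip
\[
P_\Sigma = \{(0,F) \mid F \in \mathcal D\} \cup \{(\ast,F) \mid F \in \Sigma\} \cup \{(+,F), (-,F) \mid F \in \mathcal D \setminus \Sigma\}
\]
with the componentwise order. Finally, we set
\[
x_{(\varepsilon,F)} = u_\varepsilon\, y^{\mathbf 1_F}\, T, \qquad \text{where } u_0 = 1, \quad u_\ast = w, \quad u_\pm = z^{\pm 1}.
\]

\begin{proposition}\label{prop:fold}
The ring $R_\Sigma$ is a homogeneous ASL domain on $P_\Sigma$ of dimension $n+2$.
\end{proposition}

\begin{proof}
Fix $a \in M_k$. The standard monomials in $U_{k,a}\, y^a T^k$ belong to the multichains $(\varepsilon_1,F_1) \leq \dots \leq (\varepsilon_k,F_k)$ with $F_i$ as in \eqref{eq:multichain}. The sets $F_i$ lying in $\Sigma$ form an initial segment $F_1, \dots, F_r$. The symbols $\varepsilon_i \neq 0$ form a final segment, say of length $j$. We compute the product $u = u_{\varepsilon_1} \cdots u_{\varepsilon_k}$.

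If $r = k$, then there is one multichain for each $j \in \{0,\dots,k\}$, and $u = w^j$. Now let $r < k$. For $j = 0$ we get $u = 1$. For each $j \geq 1$ there are two multichains, and they give
\[
u = z^{\pm j} \quad \text{if } j \leq k-r, \qquad u = w^{\,j-k+r} z^{\pm(k-r)} \quad \text{if } j > k-r.
\]
Since $k-r \geq 1$, we have $u \in z^{\pm j} + U_{j-1}$ in both cases. Consequently:
\begin{equation}\label{eq:triangular}
\parbox{0.8\textwidth}{for each $j \leq k$, the products $u$ of the multichains with at most $j$ non-zero symbols form a basis of $U_j \cap U_{k,a}$.}
\end{equation}
For $j = k$ this proves (A1).

To show (A2), let $(\varepsilon,F)$ and $(\eta,F')$ be incomparable. Every standard monomial in the expansion of their product has a first index of the form $(\theta, F \cap F')$. We need $\theta \leq \varepsilon$ and $\theta \leq \eta$, and we distinguish three cases.

If $\varepsilon = 0$ or $\eta = 0$, then $u_\varepsilon u_\eta \in U_1$. By \eqref{eq:triangular}, only multichains with at most one non-zero symbol occur, so $\theta = 0$. If $\varepsilon, \eta \neq 0$ and $F \cap F' \in \Sigma$, then $\theta \leq \ast \leq \varepsilon, \eta$. In the remaining case neither $F$ nor $F'$ lies in $\Sigma$, so $\varepsilon, \eta \in \{+,-\}$. The product is then $x_{(\theta, F \cap F')}\, x_{(\theta, F \cup F')}$, with $\theta = \varepsilon$ if $\varepsilon = \eta$ and $\theta = 0$ otherwise.

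Lastly, $\mathcal D$ contains a chain of $n+1$ sets and $[n] \notin \Sigma$. So the fraction field of $R_\Sigma$ is $\K(z,y_1,\dots,y_n,T)$, which gives the dimension.
\end{proof}

The least element of $P_\Sigma$ is $o = (0,\varnothing)$, and $\alpha = (\ast,\varnothing)$ is an atom. As usual, the suspension of the empty space is a pair of points.

\begin{lemma}\label{lem:suspension}
The link of $\{o,\alpha\}$ in $\Delta(P_\Sigma)$ is the order complex of $(P_\Sigma)_{>\alpha}$. It is homotopy equivalent to the suspension of $\Delta(\Sigma \setminus \{\varnothing\})$.
\end{lemma}

\begin{proof}
The first claim holds because $\alpha$ covers $o$. The elements above $\alpha$ are the pairs $(\varepsilon,F)$ with $\varepsilon \neq 0$ and $F \neq \varnothing$. Let $P_+$ consist of those with $\varepsilon \in \{\ast,+\}$, and $P_-$ of those with $\varepsilon \in \{\ast,-\}$. Every chain above $\alpha$ lies in $P_+$ or in $P_-$. Both posets have a greatest element, so their order complexes are contractible, and $P_+ \cap P_- \cong \Sigma \setminus \{\varnothing\}$. A union of two contractible complexes is homotopy equivalent to the suspension of their intersection.
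\end{proof}

\begin{theorem}\label{thm:universal}
Let $\Sigma$ be a simplicial complex on $[n]$ other than the full simplex. There is a homogeneous ASL domain $R$ of dimension $n+2$, on a poset $P$ independent of $\K$, and an atom $\alpha \in P$ such that $\Delta(P_{>\alpha})$ is homotopy equivalent to the suspension of $\Sigma$. Moreover,
\[
\widetilde H^i(\Sigma;\K) \neq 0 \quad \Longrightarrow \quad H^{i+4}_\m(R) \neq 0 .
\]
\end{theorem}

\begin{proof}
Take for $\mathcal D$ the power set of $[n]$. Then $\Delta(\Sigma \setminus \{\varnothing\})$ is the barycentric subdivision of $\Sigma$. Apply Proposition~\ref{prop:fold}, Lemma~\ref{lem:suspension} and formula \eqref{eq:hochster} with $F = \{o,\alpha\}$.
\end{proof}

The elements of $[n]$ need not be vertices of $\Sigma$. So every finite simplicial complex is covered, and $n$ may be taken as large as we like.

\begin{corollary}\label{cor:three}
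Over every field and for every $d \geq 4$ there is a homogeneous ASL domain of dimension $d$ and depth three.
\end{corollary}

\begin{proof}
Take $n = d-2$ and $\Sigma = \{\varnothing\}$, so that $\widetilde H^{-1}(\Sigma;\K) \neq 0$. Then $H^3_\m(R) \neq 0$, and Lemma~\ref{lem:depth}\,(a) gives the opposite inequality.
\end{proof}

\begin{example}\label{ex:eight}
Let $\mathcal D = \{\varnothing, [1], [2]\}$ and $\Sigma = \{\varnothing\}$. Writing $b_i = (0,[i])$ and $c_i^\pm = (\pm,[i])$, we obtain the following poset.
\begin{center}
\begin{tikzpicture}[scale=0.8]
\node (o) at (0,0) {$o$};
\node (a) at (-1.2,1.2) {$\alpha$};
\node (b1) at (1.2,1.2) {$b_1$};
\node (p1) at (-2,2.6) {$c_1^+$};
\node (m1) at (0,2.6) {$c_1^-$};
\node (b2) at (2,2.6) {$b_2$};
\node (p2) at (-1.2,4) {$c_2^+$};
\node (m2) at (1.2,4) {$c_2^-$};
\draw[thick] (o)--(a) (o)--(b1) (a)--(p1) (a)--(m1) (b1)--(p1) (b1)--(m1) (b1)--(b2) (p1)--(p2) (m1)--(m2) (b2)--(p2) (b2)--(m2);
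\end{tikzpicture}
\end{center}
Identifying each element with its generator, the eight straightening relations are
\[
\alpha\, b_i = o\,(c_i^+ + c_i^-), \qquad c_1^\pm b_2 = b_1 c_2^\pm, \qquad c_i^+ c_j^- = b_i b_j \qquad (i,j \in \{1,2\}).
\]
The Hilbert function of $R_\Sigma$ is $(2k+1)\binom{k+2}{2} - k$, so its Hilbert series is
\[
\frac{1 + 4\tau + 2\tau^2 - \tau^3}{(1-\tau)^4}.
\]
The negative coefficient shows, without using \cite{CV}, that this domain is not Cohen--Macaulay.
\end{example}

\section{Normal domains of depth four}\label{sec:normal}

The Segre product of a curve of genus one with a projective space is a classical source of normal rings which are not Cohen--Macaulay \cite{Chow}. It cannot itself be a homogeneous ASL: by \eqref{eq:hochster}, the local cohomology of an ASL domain vanishes in degree zero. We therefore let the curve vary in a pencil which degenerates to a quadrangle.

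Put $g = y_1 + y_1' + y_2 + y_2'$ and
\[
A = \K[t, s, f, y_1, y_1', y_2, y_2'] \big/ \big(y_1 y_1' - f^2, \ y_2 y_2' - f^2, \ s f - t g\big).
\]
This ring is bigraded, with $s$ and $t$ of degree $(1,0)$ and the other variables of degree $(0,1)$. Consider the degree reverse lexicographic order in which the variables increase as listed. The three equations have the pairwise coprime leading terms $y_1y_1'$, $y_2y_2'$ and $sf$. Hence $A$ is a complete intersection of dimension four, and the monomials divisible by none of these terms form a basis.

\begin{lemma}\label{lem:A}
The ring $A$ is a normal domain.
\end{lemma}

\begin{proof}
We show that the Jacobian matrix of the equations has rank three outside a set of dimension at most two. First let $y_1 = y_1' = 0$. Then $f = 0$, $y_2y_2' = 0$ and $t(y_2+y_2') = 0$, and these points form a set of dimension two. The same holds for $y_2 = y_2' = 0$.

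At all other points the differentials of the first two equations are independent. They involve neither $ds$ nor $dt$, and they do not involve $df$ where $f = 0$. So the third differential is independent of them if $f \neq 0$, if $g \neq 0$, or if $f = 0$ and $s \neq 0$. The remaining points satisfy $s = f = g = y_1y_1' = y_2y_2' = 0$, which again defines a set of dimension two.

By Serre's criterion $A$ is normal. It is positively graded with degree zero part $\K$, so it is a domain.
\end{proof}

Let $Q = \{f, y_1, y_1', y_2, y_2'\}$ be the poset with the three levels $\{f\}$, $\{y_1,y_1'\}$ and $\{y_2,y_2'\}$, where each element lies below all elements of higher levels. The order complex of $C = Q \setminus \{f\}$ is a quadrangle. We fix $m \geq 0$ and the chain $I = \{0,\dots,m\}$, and we define
\[
R = \bigoplus_{i,j \geq 0} A_{(i,j)} \otimes \K[v_0,\dots,v_m]_j ,
\]
graded by $i+j$. Let $P = \{t,s\} \sqcup (Q \times I)$. Here $Q \times I$ has the product order, $t$ is the least element, and $s$ lies below exactly the elements of $C \times I$. We set $x_t = t$, $x_s = s$ and $x_{(q,k)} = q v_k$.

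\begin{theorem}\label{thm:normal}
Over every field, $R$ is a normal homogeneous ASL domain on $P$ of dimension $m+4$ and depth four.
\end{theorem}

\begin{proof}
Give $s$ and $t$ the weight $0$, the elements of $Q$ the weight $1$, and each $v_k$ the weight $-1$. Then $R$ is the part of weight zero of the normal domain $A[v_0,\dots,v_m]$. So it is a normal domain.

The monomial basis of $A$ yields a basis of $R$, consisting of the elements
\[
t^a s^b\, q_1 \cdots q_j\, v_{k_1} \cdots v_{k_j}, \qquad q_1 \leq \dots \leq q_j \text{ in } Q, \quad k_1 \leq \dots \leq k_j \text{ in } I,
\]
where no $q_i$ equals $f$ if $b > 0$. These are exactly the standard monomials, which proves (A1). There are three kinds of incomparable pairs, with the relations
\begin{align*}
x_s\, x_{(f,k)} &= x_t \textstyle\sum_{q \in C} x_{(q,k)}, \\
x_{(q,k)}\, x_{(q',l)} &= x_{(q,l)}\, x_{(q',k)} && \text{for } q < q' \text{ and } k > l, \\
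x_{(y_i,k)}\, x_{(y_i',l)} &= x_{(f,\min\{k,l\})}\, x_{(f,\max\{k,l\})}.
\end{align*}
Thus (A2) holds. The longest chains of $P$ have $m+4$ elements.

The link of $\{t,s\}$ is $\Delta(C \times I)$, which is homotopy equivalent to the circle $\Delta(C)$. By \eqref{eq:hochster} we get $H^4_\m(R) \neq 0$. The complex $\Delta'$ is the union of the contractible complex $\Delta(Q \times I)$ and the cone over $\Delta(C \times I)$ with apex $s$. It is therefore homotopy equivalent to a two-sphere, and Lemma~\ref{lem:depth}\,(b) shows $\depth R \geq 4$.
\end{proof}

For $m = 1$ this is a normal domain of dimension five, on a poset with twelve elements, which is not Cohen--Macaulay.

\section{Cyclic quotients}\label{sec:quotient}

We now pass to invariants. Bases of orbit sums were used in the same way for Stanley--Reisner rings by Garsia and Stanton \cite{GS}, and the resulting drop in depth is familiar from modular invariant theory \cite{ES}.

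Fix a prime $\ell$ and an integer $n \geq 3$. We assume that $\ch \K = \ell$ or that $\K$ contains a primitive $\ell$-th root of unity $\zeta$. The group $G = \Z/\ell$ then acts on $\PP^1$, by $z \mapsto z+1$ or by $z \mapsto \zeta z$, and it has a free orbit $\Omega$ of $\K$-rational points.

For $c \in \Omega$ choose a rational function $\xi_c$ whose only pole is a simple pole at $c$. We do this in such a way that $G$ permutes these functions, and we put $\xi_0 = 1$ for an additional symbol $0$. Let $L_k$ be the space of rational functions with poles only in $\Omega$, of order at most $k$. It has the basis consisting of $1$ and the powers $\xi_c^j$ with $1 \leq j \leq k$. The ring
\[
\widetilde R = \bigoplus_{k \geq 0} L_k^{\otimes n}\, T^k
\]
is the section ring of $\mathcal O(\ell,\dots,\ell)$ on $(\PP^1)^n$. It is a normal Cohen--Macaulay domain of dimension $n+1$.

Order $\{0\} \sqcup \Omega$ by $0 < c$ for all $c \in \Omega$, and let $\widetilde P$ be the $n$-th power of this poset. For $p \in \widetilde P$ we set $x_p = (\xi_{p_1} \otimes \dots \otimes \xi_{p_n})\, T$, and $\rk p$ denotes the number of non-zero entries of $p$. With these generators $\widetilde R$ is a homogeneous ASL on $\widetilde P$. Indeed, the standard monomials are the tensor products of the above basis vectors. Condition (A2) follows coordinate by coordinate, since $\xi_c \xi_{c'}$ lies in the span of $1$, $\xi_c$ and $\xi_{c'}$ for $c \neq c'$.

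The group $G$ acts diagonally on $\widetilde R$ and on $\widetilde P$, and it acts freely on $\widetilde P \setminus \{o\}$. Let $P = \widetilde P/G$, where $\bar p \leq \bar q$ if some element of the orbit $\bar p$ lies below $q$. There is at most one such element, because $G$ acts freely on $\Omega$. Hence the multichains in $P$ correspond bijectively to the orbits of multichains in $\widetilde P$. We define $x_{\bar p} = \sum_{p \in \bar p} x_p$.

\begin{proposition}\label{prop:quotient}
The invariant ring $R = \widetilde R^{\,G}$ is a normal homogeneous ASL domain on $P$ of dimension $n+1$.
\end{proposition}

\begin{proof}
The invariants of a finite group acting on a normal domain form a normal domain of the same dimension. As $G$ permutes the standard monomials of $\widetilde R$, their orbit sums form a basis of $R$ in every characteristic.

Define the \textit{shape} of a monomial in the $x_p$ to be the weakly increasing sequence of the ranks of its indices. Straightening an incomparable pair produces an index of smaller rank than both members of the pair, so it lowers the shape lexicographically. Now expand $x_{\bar p_1} \cdots x_{\bar p_k}$ for a multichain $\bar p_1 \leq \dots \leq \bar p_k$. All resulting monomials have the same shape. The standard ones are the lifts of the multichain; they form one orbit, and each occurs once. The sum of the others is invariant, and straightening turns it into a combination of orbit sums of smaller shape. So the standard monomials in the $x_{\bar p}$ are unitriangular with respect to the basis of orbit sums. This proves (A1).

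Let $\bar p$ and $\bar q$ be incomparable, and let $J \subseteq P$ be the set of their common lower bounds. Let $V \subseteq \widetilde R_2$ be the span of the standard monomials whose first index lies over $J$. This is the degree two part of the ideal generated by the $x_r$ with $\bar r \in J$. Every element of $\bar p$ is incomparable to every element of $\bar q$, so (A2) for $\widetilde R$ gives $x_{\bar p} x_{\bar q} \in V^G$. The products $x_{\bar r} x_{\bar s}$ with $\bar r \in J$ and $\bar r \leq \bar s$ also lie in $V^G$. They are linearly independent, and their number is the number of orbit sums in $V$. Hence they span $V^G$, which proves (A2).
\end{proof}

\begin{theorem}\label{thm:modular}
The ring $R$ has depth three if $\ch \K = \ell$, and it is Cohen--Macaulay otherwise. The poset $P$ depends only on $\ell$ and $n$.
\end{theorem}

\begin{proof}
The last claim is clear from the construction. If $\ch \K \neq \ell$, then $R$ is a direct summand of its finite Cohen--Macaulay extension $\widetilde R$, so it is Cohen--Macaulay.

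The complex $\Delta(\widetilde P \setminus \{o\})$ is the barycentric subdivision of the join of $n$ copies of $\Omega$. It is simply connected, as $n \geq 3$. The action of $G$ on it is free, with quotient $\Delta'$. Thus $\pi_1(\Delta') \cong \Z/\ell$, and $H^1(\Delta';\K) \neq 0$ in characteristic $\ell$. Now apply Lemma~\ref{lem:depth}.
\end{proof}

\begin{example}
For $\ell = 2$ and $n = 3$ the assumption on $\K$ always holds. The poset $P$ has fourteen elements, and $\Delta'$ is the real projective plane. So $P$ is integral over every field, and it is Cohen--Macaulay exactly in characteristic different from two.
\end{example}

\section{The first Betti number of a normal ASL}\label{sec:betti}

In the previous section $\Delta'$ had torsion in its first homology. We now prove that a normal domain in characteristic zero admits no free part there. The idea is that a class of infinite order would produce covers of the variety which contain long chains of nef divisors.

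\begin{theorem}\label{thm:betti}
Let $\ch \K = 0$, and let $R$ be a normal homogeneous ASL domain on $P$ with $\dim R \geq 4$. Then $H^1(\Delta';\Q) = 0$.
\end{theorem}

The straightening relations are defined over a finitely generated subfield $\K_0 \subseteq \K$. The corresponding ASL over $\K_0$ is normal, by descent. In characteristic zero it stays normal after extending scalars to $\C$, and it is then a domain because it is positively graded. So we may assume $\K = \C$ for the rest of this section.

\subsection{The strata}

The variety $X = \operatorname{Proj} R$ is normal, of dimension at least three. Let $Y \subseteq X$ be the hyperplane section defined by $x_o$, which is reduced. For $p \in P$ let $X_p$ be the zero set of all $x_q$ with $q \ngeq p$. Its homogeneous coordinate ring is an ASL on $P_{\geq p}$.

\begin{lemma}\label{lem:strata}
$ $
\begin{enumerate}
\item For each $y \in X$ the set $\{p \in P \mid x_p(y) \neq 0\}$ has a least element $\mu(y)$. We have $y \in X_p$ if and only if $p \leq \mu(y)$.
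\item Each $X_p$ is non-empty and connected.
\item For an atom $a$, let $D_a$ be the sum of the irreducible components of $Y$ contained in $X_a$. Then $Y = \sum_a D_a$, and $D_a$ is the divisor of poles of the rational function $x_a/x_o$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose that the set has two distinct minimal elements. In their straightening relation the left hand side is non-zero at $y$, while every term on the right vanishes there. This is impossible. The second statement follows from the definition of $X_p$.

(b) If $p$ is maximal, then $X_p$ is a point. Otherwise, formula \eqref{eq:hochster} for the poset $P_{\geq p}$ shows that the coordinate ring of $X_p$ has depth at least two. This implies that $X_p$ is connected.

(c) If $p$ is neither $o$ nor an atom, then comparing lengths of chains gives $\dim X_p \leq \dim X - 2$. So at a general point $y$ of a component $\Gamma$ of $Y$, the element $a = \mu(y)$ is an atom. It is the only atom with $\Gamma \subseteq X_a$. The form $x_a$ does not vanish identically on $\Gamma$, whereas $x_b$ does for every other atom $b$. Since $x_o$ vanishes to order one along $\Gamma$, the claim follows.
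\end{proof}

\subsection{Cyclic covers}

Suppose that $H^1(\Delta';\Q) \neq 0$. As $\Delta'$ is connected, there is an integral cocycle $\gamma$ inducing a surjection $\pi_1(\Delta') \to \Z$. We view it as a function on the pairs $p \leq q$ in $P \setminus \{o\}$ with
\[
\gamma(p,p) = 0 \qquad \text{and} \qquad \gamma(p,r) = \gamma(p,q) + \gamma(q,r) \quad \text{for } p \leq q \leq r.
\]
Let $M \geq 1$ be the maximum of $|\gamma|$, and put $N = 12M$.

\begin{lemma}\label{lem:cover}
There are a normal irreducible projective variety $\widetilde X$, a finite morphism $\pi \colon \widetilde X \to X$ of degree $N$ which is unramified over a neighbourhood of $Y$, and divisors $D_{a,j}$ on $\widetilde X$, indexed by the atoms $a$ and by $j \in \Z/N$, with the following properties:
\begin{enumerate}
\item For fixed $a$, the $D_{a,j}$ are pairwise disjoint, each maps isomorphically onto $D_a$, and their sum is $\pi^* D_a$.
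\item If $D_{a,j}$ meets $D_{b,k}$, then $k-j$ is represented by an integer of absolute value at most $2M$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first construct a topological covering of $Y$. For $q \neq o$ the set $Y_q = \{y \in Y \mid \mu(y) \leq q\}$ is open in $Y$, since it is the locus where some $x_p$ with $p \leq q$ is non-zero. These sets cover $Y$. On $\widetilde Y = Y \times \Z/N$ we use the charts
\[
Y_q \times \Z/N \longrightarrow Y_q \times \Z/N, \qquad (y,i) \longmapsto \big(y,\ i + \gamma(\mu(y),q)\big).
\]
The transition function on $Y_q \cap Y_r$ is $y \mapsto \gamma(\mu(y),r) - \gamma(\mu(y),q)$. By the cocycle condition it is constant on the neighbourhood $Y_{\mu(y)}$ of a given point $y$. So the charts make $\widetilde Y$ an $N$-fold covering space of $Y$.

For $p \neq o$ and $j \in \Z/N$ we have the section
\[
\sigma_{p,j} \colon X_p \longrightarrow \widetilde Y, \qquad y \longmapsto \big(y,\ j + \gamma(p,\mu(y))\big).
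\]
It is continuous, because its second component in the chart over $Y_q$ is the constant $j + \gamma(p,q)$. The images of these sections are connected by Lemma~\ref{lem:strata}\,(b), and they cover $\widetilde Y$. For $p \leq q$, the restriction of $\sigma_{p,j}$ to $X_q$ is $\sigma_{q,\, j+\gamma(p,q)}$. Since $\gamma$ induces a surjection $\pi_1(\Delta') \to \Z/N$, it follows that $\widetilde Y$ is connected.

Next we extend the covering. The subvariety $Y$ is a deformation retract of an open neighbourhood, so $\widetilde Y$ extends over this neighbourhood. In particular, it extends over the set $V$ of points of $X$ at distance less than $\delta$ from the hyperplane $x_o = 0$, for small $\delta > 0$. Let $X^\circ$ be the smooth locus of $X$. We use the Lefschetz theorem for smooth quasi-projective varieties, in the form that applies to an arbitrary hyperplane \cite[Part II, Theorem 1.2]{GM}. It states that, for sufficiently small $\delta$, the inclusion $V \cap X^\circ \hookrightarrow X^\circ$ induces an isomorphism on $\pi_i$ for all $i < \dim X - 1$. As $\dim X \geq 3$, our covering of $V \cap X^\circ$ extends to $X^\circ$.

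By the theorem of Grauert and Remmert, this covering of $X^\circ$ extends to a finite morphism $\pi \colon \widetilde X \to X$ with $\widetilde X$ normal, and such an extension is unique even locally in the analytic topology \cite[Expos\'e XII, Section 5]{SGA}. Because $V$ is normal, $\pi$ agrees over $V$ with the covering we started from. Thus $\pi$ is unramified over $V$ and $\pi^{-1}(Y) = \widetilde Y$. Every component of $\widetilde X$ surjects onto $X$ and hence meets the connected set $\widetilde Y$. So $\widetilde X$ is connected, and being normal it is irreducible.

Finally, let $D_{a,j} = \sigma_{a,j}(D_a)$. This is an open and closed subset of $\pi^{-1}(D_a)$, and (a) follows. If $D_{a,j}$ and $D_{b,k}$ share a point over $y$, then $j + \gamma(a,\mu(y)) = k + \gamma(b,\mu(y))$ in $\Z/N$. This gives (b).
\end{proof}

\subsection{The Hodge index argument}

Weil divisors on a normal projective surface have rational intersection numbers, defined by Mumford \cite{Mumford} by pulling back to a resolution. Principal divisors are numerically trivial. Two curves without a common component have a non-negative intersection number, which is positive if and only if they meet. The Hodge index theorem on the resolution has the following consequence:
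\begin{equation}\label{eq:index}
\parbox{0.8\textwidth}{if $E$ and $E'$ are non-zero effective divisors with $E^2 \geq 0$, $E'^2 \geq 0$ and $E \cdot E' = 0$, then they are numerically proportional and $E^2 = 0$.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:betti}]
Suppose that the statement is false, and take $\widetilde X$ as in Lemma~\ref{lem:cover}. By the theorems of Bertini and Seidenberg, a general complete intersection of very ample divisors is a normal irreducible surface $S \subseteq \widetilde X$. Let $C_{a,j} = D_{a,j} \cap S$. These divisors have no common components, and $C_{a,j}$ is non-zero if and only if $D_a$ is.

We claim that $C_{a,j}^2 \geq 0$. By Lemma~\ref{lem:strata}\,(c), the function $x_a/x_o$ on $S$ has the divisor of poles $\sum_k C_{a,k}$. Its divisor of zeros $Z$ has no component in common with this sum. The curves $C_{a,k}$ are pairwise disjoint, so
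\[
C_{a,j}^2 = C_{a,j} \cdot \sum_k C_{a,k} = C_{a,j} \cdot Z \geq 0 .
\]

Consider the graph whose vertices are the non-zero curves $C_{a,j}$, two of them being adjacent if they meet. Their union is the support of the ample divisor $\pi^* Y|_S$, so the graph is connected. Choose an atom $a$ with $D_a \neq 0$. Since $N = 12M$, Lemma~\ref{lem:cover}\,(b) shows that the distance from $C_{a,0}$ to $C_{a,6M}$ is at least three. Let $E_0, E_1, E_2, E_3$ be the first four vertices of a shortest path between them. Then $E_3$ is disjoint from both $E_0$ and $E_1$. By \eqref{eq:index}, both are numerically proportional to $E_3$, and $E_3^2 = 0$. Hence $E_0 \cdot E_1 = 0$. This is a contradiction, because $E_0$ and $E_1$ meet.
\end{proof}

\begin{remark}
Normality cannot be dropped. In Example~\ref{ex:eight} the complex $\Delta'$ is a disc with two boundary points identified, so its first Betti number is one.
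\end{remark}

\section{The possible depths}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $\K$ be a field and let $1 \leq e \leq d$. Put $\kappa = 4$ if $\ch \K = 0$, and $\kappa = 3$ otherwise.
\begin{enumerate}
\item There is a homogeneous ASL domain over $\K$ of dimension $d$ and depth $e$ if and only if $e \geq \min\{3,d\}$.
\item There is a normal homogeneous ASL domain over $\K$ of dimension $d$ and depth $e$ if and only if $e \geq \min\{\kappa,d\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
The bound $\min\{3,d\}$ is Lemma~\ref{lem:depth}\,(a). For normal domains of dimension at least four in characteristic zero, Theorem~\ref{thm:betti} and Lemma~\ref{lem:depth}\,(b) improve it to four.

It remains to realize all admissible pairs. For $e = d$ take a polynomial ring, which is an ASL on a chain. Now let $e < d$. If $R$ is a homogeneous ASL domain on $P$, then $R[x]$ is one on the poset obtained by adding a greatest element. This raises dimension and depth by one and preserves normality. So it suffices to have examples of the smallest admissible depth in every larger dimension. They are provided by Corollary~\ref{cor:three} for (a), by Theorem~\ref{thm:normal} for (b) in characteristic zero, and by Theorem~\ref{thm:modular} with $\ell = \ch \K$ for (b) in positive characteristic.
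\end{proof}

\begin{corollary}
Over every field there is a homogeneous prime ideal whose quotient ring is normal but not Cohen--Macaulay, and whose initial ideal for a degree reverse lexicographic order is generated by squarefree quadrics.
\end{corollary}

\begin{proof}
Take the ideal of straightening relations of the ring in Theorem~\ref{thm:normal} for $m \geq 1$.
\end{proof}

\begin{remark}\label{rem:lattice}
None of the posets constructed in Sections~\ref{sec:fold} to~\ref{sec:quotient} is a lattice, even after adding a greatest element. For instance, the elements $\alpha$ and $b_1$ in Example~\ref{ex:eight} have the two minimal upper bounds $c_1^+$ and $c_1^-$. Our results show that the lattice hypothesis in Hibi's conjecture cannot be replaced by normality. They do not decide the conjecture itself.
\end{remark}

\section*{List of notations}

\noindent
\begin{tabular}{@{}ll}
$\Delta(P)$ & order complex of a poset $P$ \\
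$\Delta'$ & order complex of $P \setminus \{o\}$ \\
$D_a$ & part of the divisor of $x_o$ belonging to the atom $a$ \\
$\m$ & irrelevant maximal ideal \\
$\mu(y)$ & least $p \in P$ with $x_p(y) \neq 0$ \\
$o$ & least element of $P$ \\
$P_\Sigma$, $R_\Sigma$ & poset and ring obtained by folding over $\Sigma$ \\
$x_p$ & generator attached to $p \in P$ \\
$X_p$ & zero set of the $x_q$ with $q \ngeq p$
\end{tabular}

\end{document}
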